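\documentclass[12pt,fleqn]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\def\Re{{\rm Re\,}}
\def\Im{{\rm Im\,}}
\newcommand{\bigO}{\mathcal O}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cV}{\mathcal V}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Yo}{\mathring Y}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lim}{Lim}

\title{Two large gaps in the Airy process: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Krasovsky and Maroudas on the large-$s$
asymptotics of the Airy-kernel determinant on $(sc,sb)\cup(sa,+\infty)$, constant term
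included. We fix the number of points between the gaps, and use integration by parts and
a rank-one variance bound in place of Riemann--Hilbert analysis.
\end{abstract}

\section{Introduction}

Let $c<b<a<0$ and $J=(c,b)\cup(a,+\infty)$. The Airy process, which is the edge limit of
the Gaussian Unitary Ensemble (GUE), has no points in $sJ$ with probability
\[
P^{\Ai}(sJ)=\det(I-K^{\Ai})_{sJ},\qquad
K^{\Ai}(x,x')=\frac{\Ai(x)\Ai'(x')-\Ai'(x)\Ai(x')}{x-x'}.
\]
Our subject is the behaviour of this determinant as $s\to+\infty$.

For a single gap one has
\begin{equation}\label{TW}
\log P^{\Ai}(-s,+\infty)=-\frac{s^3}{12}-\frac18\log s+\chi_{\rm Airy}+o(1),\qquad
\chi_{\rm Airy}=\frac1{24}\log2+\zeta'(-1).
\end{equation}
Tracy and Widom \cite{TW} found this expansion and conjectured the constant, which was
established in \cite{DIK} and \cite{BBD}. The corresponding constant for one gap in the
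sine process is the Widom--Dyson constant
\[
c_{\rm sine}=\frac1{12}\log2+3\zeta'(-1).
\]
With several gaps the asymptotics oscillate. For the sine kernel, Deift, Its and Zhou
\cite{DIZ} described the oscillations by $\theta$-functions, and Fahs and Krasovsky
\cite{FK} computed the constant for two gaps.

To state the result for the Airy kernel, put $p(z)=(z-a)(z-b)(z-c)$ and
\[
\cI=\int_b^a\frac{dx}{|p(x)|^{1/2}},\qquad \cJ=\int_c^b\frac{dx}{|p(x)|^{1/2}},\qquad
\tau=\frac{i\cI}{\cJ},\qquad
\theta_3(z)=\sum_{m\in\mathbb Z}e^{2\pi imz+\pi i\tau m^2}.
\]
Let
\begin{equation}\label{q}
q(z)=z^2+q_1z+q_0,\qquad q_1=-\frac{a+b+c}2,
\end{equation}
where $q_0$ is fixed by $\int_c^b q|p|^{-1/2}dx=0$, and set
\[
\Omega=\frac1\pi\int_b^a\frac{q(x)\,dx}{|p(x)|^{1/2}},\qquad
\alpha_2=-\frac1{12}\Bigl(a^3+b^3+c^3-(a+b)(a+c)(b+c)-8q_0q_1\Bigr).
\]

\begin{theorem}[Krasovsky and Maroudas \cite{KM}]\label{main}
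For fixed $c<b<a<0$, as $s\to+\infty$,
\begin{equation}\label{result}
\log P^{\Ai}(sJ)=-\alpha_2s^3-\frac12\log s
+\log\frac{\theta_3(s^{3/2}\Omega)}{\theta_3(0)}+\chi+o(1),
\end{equation}
where
\[
\chi=\frac14\log(a-c)-\frac18\log|2q(a)q(b)q(c)|+c_{\rm sine}+\chi_{\rm Airy}.
\]
\end{theorem}

\begin{remark}
Let $\mathbf K,\mathbf E$ be the complete elliptic integrals with $k^2=(b-c)/(a-c)$, and
$\mathbf K',\mathbf E'$ the complementary ones. Then $\cJ=2\mathbf K/\sqrt{a-c}$ and
$\cI=2\mathbf K'/\sqrt{a-c}$. By Jacobi's formula $\theta_3(0)^2=2\mathbf K/\pi$
\cite{WW}, the expansion \eqref{result} is equivalent to
\begin{equation}\label{result2}
\begin{aligned}
\log P^{\Ai}(sJ)={}&-\alpha_2s^3-\frac12\log s+\log\theta_3(s^{3/2}\Omega)\\
&-\frac12\log\frac{\cJ}\pi-\frac18\log|q(a)q(b)q(c)|+4\zeta'(-1)+o(1).
\end{aligned}
\end{equation}
This form, also given in \cite{KM}, is the one we prove.
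\end{remark}

Blackstone, Charlier and Lenells \cite{BCL} obtained \eqref{result} independently,
without the value of $\chi$. The proof in \cite{KM}, the only one of the full statement
that we know, follows the method of \cite{FK}. It solves a Riemann--Hilbert problem with
$\theta$-function and Bessel parametrices up to the first correction, uniformly as
$b\to c$ and $a\to0$. It then integrates in the endpoints, using a series of
$\theta$-function identities and averaging over the oscillations.

The proof below needs no Riemann--Hilbert problem, no averaging, and no sine-kernel
asymptotics. Apart from classical formulae, it quotes two results: the one-gap
asymptotics \eqref{TW}, which are also an input in \cite{KM}, and the convergence
\eqref{DG} of the GUE kernel to $K^{\Ai}$.

For any real $c<b<a$, let $P_N=P_N(s;a,b,c)$ be the probability that the Airy process has
no points in $sJ$ and exactly $N$ points in $[sb,sa]$. Thus
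\begin{equation}\label{gen}
\sum_{N\ge0}P_Nu^N=\det\bigl(I-K^{\Ai}(1-u\mathbf 1_{[sb,sa]})\bigr)_{(sc,+\infty)},
\qquad P^{\Ai}(sJ)=\sum_{N\ge0}P_N.
\end{equation}
The individual terms $P_N$ do not oscillate. We compute them by moving the endpoints with
$N$ fixed. The starting point is an interval $[b,a]$ that is very short and far to the
right. We write $\Lim$ for the iterated limit
$\lim_{b\to+\infty}\lim_{a\downarrow b}$, and $\Delta(x)=\prod_{i<j}(x_i-x_j)$.

\begin{lemma}[Separation]\label{sep}
Fix $s>0$, $c$, and $N\ge1$. Then $P_N>0$ for all $a>b>c$, and
\[
\Lim\Bigl(\frac{4b}{a-b}\Bigr)^{N^2}e^{\frac43N(sb)^{3/2}}P_N
=P^{\Ai}(sc,+\infty)\,\frac{Z_N}{(2\pi)^N},\qquad
Z_N=\frac1{N!}\int_{[0,1]^N}\Delta(x)^2dx.
\]
\end{lemma}

Here $Z_N=G(N+1)^4/G(2N+1)$ is the Hilbert determinant, $G$ being Barnes' function. The
expansion
$\log G(N+1)=(\frac{N^2}2-\frac1{12})\log N-\frac34N^2+\frac N2\log2\pi+\zeta'(-1)+o(1)$
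gives
\begin{equation}\label{hilbert}
\log\frac{4^{N^2}Z_N}{(2\pi)^N}=-\frac14\log N+c_{\rm sine}+o(1),\qquad N\to\infty,
\end{equation}
and this is how $c_{\rm sine}$ enters (compare \cite{W}).

Lemma \ref{sep} is proved in Section \ref{secsep}. In Section \ref{secid} we express the
derivatives of $\log P_N$ in the endpoints through loop equations, and bound the
fluctuations that occur in them. In Section \ref{secsol} we solve these equations for
large $s$. In Section \ref{secproof} we integrate and sum over $N$. The $\theta$-function
appears only in this last step, by Poisson summation.

Several of the ideas are borrowed. That $\theta$-functions come from a sum over the
numbers of points in the cuts is due to Bonnet, David and Eynard \cite{BDE}. For matrix
models with a fixed regular potential this was made rigorous by Shcherbina \cite{S} and by
Borot and Guionnet \cite{BG}, building on Johansson's use of loop equations \cite{J}. In
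\cite{BG} the constant is found by deforming to a product of Selberg integrals. These
theorems do not cover the Airy limit, and we do not use them. The shape of the term $F_1$
below is familiar from formal expansions with hard walls \cite{C}. For one gap, loop
equations were used formally in \cite{BEMN}, and rigorously, for all $\beta$, by Duan
\cite{D} and by Liu and Zhang \cite{LZ}. As in \cite{D}, we evaluate the equation at the
zeros of its linear coefficient. The normalisation by sending a group of points to
$+\infty$ appears, for a bounded number of points, in \cite{LZ}, and asymptotics of the
type \eqref{confl} appear in \cite{L}. Our variance bound is a form of the
Christoffel--Darboux bound, see \cite{PS,BD}.

Two observations make the proof short. The variance bound survives conditioning on $N$
(Lemma \ref{conc}). Also, the monotonicity of Stieltjes transforms on the real line
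identifies the leading term, so that no large deviation estimate is needed.

\section{Separation: Proof of Lemma \ref{sep}}\label{secsep}

We may take $s=1$. Let $K$ be the operator $K^{\Ai}$ on $L^2(c,+\infty)$. We have
$0\le K\le I$, and $\det(I-K)>0$ by \eqref{TW} and monotonicity in $c$. The operator
$\widehat K=(I-K)^{-1}K=K+K(I-K)^{-1}K$ is therefore nonnegative. Its kernel is entire,
and by \eqref{gen}
\begin{equation}\label{janossy}
P_N=\frac{\det(I-K)}{N!}\int_{[b,a]^N}\det\bigl(\widehat K(x_i,x_j)\bigr)_{i,j=1}^N\,dx.
\end{equation}

Recall that $\phi(z)=-\Ai'(z)/\Ai(z)\sim\sqrt z$ as $z\to\infty$ with
$|\arg z|\le\pi/4$, and that
\[
K(x,x')=\Ai(x)\Ai(x')\frac{\phi(x)-\phi(x')}{x-x'}=\int_0^\infty\Ai(x+t)\Ai(x'+t)\,dt.
\]
Let $x,x'$ lie in the complex disc of radius $1/4$ about $1$, and let $b$ be large. For
$t\ge0$ we have $\Re\phi(bx+t)\ge\sqrt b/2$, so
$|\Ai(bx+t)|\le|\Ai(bx)|e^{-t\sqrt b/2}$. The second formula for $K$ then gives
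$\|K(bx,\cdot)\|_{L^2(c,+\infty)}=\bigO(b^{-1/2}|\Ai(bx)|)$. Hence
$(\widehat K-K)(bx,bx')=\bigO(b^{-1}|\Ai(bx)\Ai(bx')|)$. By the first formula, uniformly
in $x,x'$,
\[
\kappa_b(x,x'):=\frac{\sqrt b\,\widehat K(bx,bx')}{\Ai(bx)\Ai(bx')}
\longrightarrow\kappa_\infty(x,x'):=\frac1{\sqrt x+\sqrt{x'}},\qquad b\to+\infty.
\]

For a kernel $\kappa$ analytic near $(t,t)$, let $[\kappa](t)$ be the limit of
$\det(\kappa(x_i,x_j))/\Delta(x)^2$ as $x_1,\dots,x_N\to t$. It is the $N\times N$
determinant of the first Taylor coefficients of $\kappa$ at $(t,t)$, so it is continuous
under uniform convergence of $\kappa$. Cauchy's determinant formula gives
$[\kappa_\infty](1)=2^{N-2N^2}$. Since $\Ai(b)^2\sim e^{-\frac43b^{3/2}}/(4\pi\sqrt b)$,
\begin{equation}\label{confl}
[\widehat K](b)=\Ai(b)^{2N}b^{-N/2-N(N-1)}[\kappa_b](1)
\sim(2\pi)^{-N}(4b)^{-N^2}e^{-\frac43Nb^{3/2}}.
\end{equation}
By \eqref{janossy}, $(a-b)^{-N^2}P_N\to\det(I-K)Z_N[\widehat K](b)$ as $a\downarrow b$,
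and the formula of the lemma follows. The integrand in \eqref{janossy} is nonnegative and
entire, and by \eqref{confl} it is not identically zero. So $P_N>0$. \qed

\section{Differential identities}\label{secid}

From now on $c<b<a$ are arbitrary real numbers unless stated otherwise. The letter $v$
runs over $\{a,b,c\}$, and
\[
\la=s^{3/2},\quad \nu=\frac N\la,\quad \ve=a-b,\quad L=b-c,\quad
E_1=(-\infty,c],\quad E_2=[b,a],\quad E=E_1\cup E_2.
\]
The \emph{period} of a function $f$ analytic in $\C\setminus E$ is
$\frac1{2\pi i}\oint f\,dz$, taken anticlockwise around $E_2$. Let $\cV$ be the span of
the three functions $1/(z-v)$. Its elements are the functions $r/p$, where $r$ is a
polynomial of degree at most $2$. Constants $C$ may change from line to line.

\subsection{The finite ensemble}

Consider $n$ points on $\mathbb R$ with density proportional to
\[
\varrho(x)=\Delta(x)^2\prod_{i=1}^ne^{-V(x_i)},\qquad
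V(x)=\tfrac12\bigl(2\sqrt n+\delta x\bigr)^2,\qquad \delta=sn^{-1/6}.
\]
The points $sx_i$ are the GUE eigenvalues in the edge scaling. By
\cite[Theorem 1.1]{DG}, for each $x_0$ there are $C,C'>0$ such that their correlation
kernel $K_n$ satisfies
\begin{equation}\label{DG}
|K_n(x,x')-K^{\Ai}(x,x')|\le Cn^{-2/3}e^{-C'(x+x')},\qquad x,x'\ge x_0.
\end{equation}
Let $P_{N,n}$ be the probability that $N$ of the $x_i$ lie in $E_2$ and the others in
$E_1$. It is given by \eqref{gen} with $K_n$ in place of $K^{\Ai}$. Differentiating a
term of the Fredholm series in $v$ freezes one variable at $sv$. So by \eqref{DG} and
Hadamard's inequality, the series and its first derivatives converge as $n\to\infty$,
locally uniformly in $u$. Thus
\begin{equation}\label{nlimit}
P_{N,n}\to P_N,\qquad \partial_v\log P_{N,n}\to\partial_v\log P_N,\qquad n\to\infty.
\end{equation}

By Andr\'eief's identity, $\sum_NP_{N,n}u^N$ is proportional to
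$\det(\mathsf M_1+u\mathsf M_2)$, where $\mathsf M_j$ is the $n\times n$ moment matrix of
$e^{-V}$ on $E_j$. Both matrices are positive definite, so this polynomial has $n$
negative roots. By Newton's inequalities and \eqref{nlimit},
\begin{equation}\label{logconc}
\text{the positive sequences $(P_{N,n})_{0\le N\le n}$ and $(P_N)_{N\ge0}$ are
log-concave.}
\end{equation}

Let $1\le N<n$, and let $\E$ be the expectation for the density proportional to $\varrho$
on $E_2^N\times E_1^{n-N}$. Define
\[
Y_1(z)=\sum_{i>N}\frac1{z-x_i}-\frac{V'(z)}2,\qquad
Y_2(z)=\sum_{i\le N}\frac1{z-x_i},\qquad Y=Y_1+Y_2.
\]
We write $\mathring X=X-\E X$ and $\|X\|=(\E|X|^3)^{1/3}$, and set
\[
m=\E Y,\qquad m_1=\E Y_1,\qquad B(z,w)=\E\,\Yo(z)\Yo(w),\qquad B_1(z)=\E\,\Yo_1(z)^2.
\]
The period of $Y$ is always $N$. Hence $m$ has period $N$, and $B(\cdot,w)$ has period
$0$.

\subsection{Bounds on fluctuations}

\begin{lemma}\label{conc}
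Let $d_j(z)=\dist(z,E_j)$ and $\rho=\frac14\min\{\ve,L\}$. Then
\[
\|\Yo(z)\|\le\frac C{\dist(z,E)},\qquad \|\Yo_1(z)\|\le\frac C{d_1(z)},\qquad
\|\Yo_2(z)\|\le\frac{C\ve}{d_2(z)^2},
\]
the last bound holding for $d_2(z)\ge2\rho$. The constant depends only on an upper bound
for $\ve/L$.
\end{lemma}

\begin{proof}
First we leave the number of points in $E_2$ free. For a bounded real function $\psi$,
let $\E_\psi$ refer to the density proportional to $\varrho(x)\prod e^{\psi(x_i)}$ on
$E^n$. This process is determinantal. Its kernel is the orthogonal projection $\Pi$ onto
polynomials of degree less than $n$ in $L^2(E,e^{\psi-V}dx)$. With $f(x)=1/(z-x)$, the
variance formula for such a process reads
\[
\E_\psi|Y(z)-\E_\psi Y(z)|^2=\|(I-\Pi)f\Pi\|_{\rm HS}^2 .
\]
If $Q$ is a polynomial of degree less than $n$, then so is $fQ-Q(z)f$. Therefore
$(I-\Pi)f\Pi$ has rank at most one, and its Hilbert--Schmidt norm equals its operator
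norm. Consequently
\begin{equation}\label{var}
\E_\psi|Y(z)-\E_\psi Y(z)|^2\le\dist(z,E)^{-2}\qquad\text{for every }\psi.
\end{equation}
The second derivative of $\log\E_\psi e^{t\Re Y(z)}$ in $t$ is the variance of $\Re Y(z)$
under $\E_{\psi+t\Re f}$, so it obeys the same bound. The same holds for $\Im Y(z)$. Both
variables are thus sub-Gaussian, and
\begin{equation}\label{third}
\E_\psi|Y(z)-\E_\psi Y(z)|^3\le C\dist(z,E)^{-3}.
\end{equation}

Now take $\psi=\log(P_{N-1,n}/P_{N,n})\mathbf 1_{E_2}$. By \eqref{logconc}, $N$ is a most
probable value of the number of points in $E_2$. This number equals
$\frac1{2\pi i}\oint_\Gamma Y\,dz$, where the contour $\Gamma=\{d_2=\rho\}$ has length at
most $C\rho$. By \eqref{var} its variance is at most $C$. By Chebyshev's inequality, its
most probable value then has probability at least $1/C$. Conditioning on the value $N$
turns $\E_\psi$ into $\E$ and costs a bounded factor in \eqref{third}. Recentring costs a
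factor $2$ in the norm. This proves the first bound.

The third bound follows from the first and the formula
\[
Y_2(z)-\frac N{z-b}=\frac1{2\pi i}\oint_\Gamma\frac{(w-b)\,Y(w)}{(z-w)(z-b)}\,dw,
\qquad d_2(z)\ge2\rho.
\]
Where $d_2\ge L/2$, we have $d_1+\ve\le Cd_2$, so the second bound follows from the other
two. It extends to the region $d_2<L/2$, in which $L/2\le d_1\le CL$, by the maximum
principle for the subharmonic function $\|\Yo_1(z)\|^3$.
\end{proof}

\subsection{The identities}

\begin{lemma}[Loop equations]\label{loop}
For $z,w\in\C\setminus E$,
\begin{gather}
m(z)^2+B(z,z)=\la^2z+\frac{\delta^4z^2}4+\sum_v\frac{\partial_v\log P_{N,n}}{z-v},
\label{loop1}\\
2m(z)B(z,w)+\E\,\Yo(z)^2\Yo(w)+\partial_w\frac{m(z)-m(w)}{z-w}\in\cV
\quad\text{as a function of }z.\label{loop2}
\end{gather}
For all real $z>c$, with $\eta=\partial_c\log P_{N,n}\ge0$,
\begin{equation}\label{loop3}
\begin{gathered}
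m_1(z)^2+B_1(z)=\la^2z+\frac{\delta^4z^2}4+N\delta^2+\Psi(z),\\
\Psi(z)=\frac\eta{z-c}+2\,\E\sum_{j\le N<i}\frac1{(z-x_i)(x_j-x_i)}.
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
We have $V'(x_i)=V'(z)-\delta^2(z-x_i)$ and
$V'(z)^2/4-n\delta^2=\la^2z+\delta^4z^2/4$. Symmetrising the double sum below, we obtain
\[
\begin{aligned}
\frac1\varrho\sum_i\partial_{x_i}\frac\varrho{z-x_i}
&=\sum_i\frac1{(z-x_i)^2}+\sum_{i\ne j}\frac2{(z-x_i)(x_i-x_j)}
-\sum_i\frac{V'(x_i)}{z-x_i}\\
&=Y(z)^2-\la^2z-\frac{\delta^4z^2}4 .
\end{aligned}
\]
Take the expectation. The left-hand side gives the boundary terms
$\sum_v\partial_v\log P_{N,n}/(z-v)$, and this is \eqref{loop1}. If we first multiply by
$\Yo(w)$ and then integrate by parts, the boundary terms still lie in $\cV$. Since
\[
\sum_i\frac{\partial_{x_i}Y(w)}{z-x_i}=\partial_w\frac{Y(z)-Y(w)}{z-w},
\]
we get \eqref{loop2}. For \eqref{loop3}, repeat the first computation with $i$ restricted
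to $i>N$. The terms with $j\le N$ then give the sum in $\Psi$.
\end{proof}

\begin{lemma}\label{apriori}
Let $\la\ge1$, $\delta\le1$ and $z\in(c,b)$. Then $|m_1(z)|\le C\la$, where $C$ depends
only on upper bounds for $|c|$, $\nu$, $\ve/L$, $z-c$ and $1/(z-c)$.
\end{lemma}

\begin{proof}
On $(c,+\infty)$ the function $m_1$ decreases to $-\infty$, and $(x-c)\Psi(x)$ increases.
If $m_1(z)\ge0$, then $m_1(\xi)=0$ for some $\xi\ge z$. By \eqref{loop3} at $\xi$ and
Lemma \ref{conc},
\[
(z-c)\Psi(z)\le(\xi-c)\Psi(\xi)\le(\xi-c)\bigl(B_1(\xi)-\la^2\xi\bigr)
\le\frac C{z-c}+\frac{\la^2c^2}4 .
\]
Now \eqref{loop3} at $z$ gives $m_1(z)^2\le C\la^2$.

If $m_1(z)<0$, differentiate \eqref{loop3}. We have $\Psi'(z)\le-\eta/(z-c)^2$, and
$|B_1'(z)|\le C$ by Lemma \ref{conc} and Cauchy's estimate. Hence
\[
2|m_1(z)|\,|m_1'(z)|+\frac\eta{(z-c)^2}\le C\la^2 .
\]
Since $x_j>z$ for $j\le N$, we also have $\Psi(z)\le\eta/(z-c)+2N|m_1'(z)|$. So
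\eqref{loop3} gives $m_1(z)^2\le C\la^2+C\la^3/|m_1(z)|$, and the claim follows.
\end{proof}

\section{Solution of the loop equations}\label{secsol}

\subsection{The leading term. Signs of $q$ at the endpoints}

In this subsection and the next, $\nu>0$ is a free real parameter. Let $R(z)=p(z)^{1/2}$
be analytic in $\C\setminus E$ and positive on $(a,+\infty)$. It is negative on $(c,b)$.
Define $q$ by \eqref{q}, but now fix $q_0$ by the condition
\begin{equation}\label{nu}
-\frac1\pi\int_b^a\frac{q(x)\,dx}{|p(x)|^{1/2}}=\nu .
\end{equation}
Our approximation to $m/\la$ will be $y=-q/R$. By \eqref{nu} its period is $\nu$, and by
the choice of $q_1$,
\begin{equation}\label{y2}
y(z)^2=z+\sum_v\frac{H_v}{z-v},\qquad H_v=\frac{q(v)^2}{p'(v)}.
\end{equation}
As $\ve\to0$ we have $\cI=\pi L^{-1/2}+\bigO(\ve)$. So \eqref{nu} gives, locally
uniformly in all other variables,
\begin{equation}\label{qsmall}
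q(z)=(z-b)(z-c/2)-\nu\sqrt L+\bigO(\ve).
\end{equation}

Call $(a,b,c,\nu)$ \emph{admissible} if $q(c)>0$, $q(b)<0$ and $q(a)<0$. Equivalently,
$q$ has roots $z_1\in(c,b)$ and $z_2\in(a,+\infty)$. This is an open condition.

\begin{lemma}\label{signs}
(i) If $c<b<a<0$, then $\nu_*=-\Omega$ is positive and $(a,b,c,\nu_*)$ is admissible.

(ii) For each $\nu>0$, the set of admissible $(a,b,c)$ is connected.

(iii) Given $c<0$ and $\nu>0$, the point $(a,b,c,\nu)$ is admissible if first $b$ is
taken large and then $\ve$ small.
\end{lemma}

\begin{proof}
(i) The polynomial $q$ of the introduction satisfies \eqref{nu} with $\nu=\nu_*$. As
$\int_c^bq|p|^{-1/2}dx=0$, it has a root in $(c,b)$. Substituting
$q(x)=q(a)+(x-a)(x-\frac{b+c-a}2)$ into this integral gives
\[
q(a)\cJ=\int_c^b\Bigl(x-\frac{b+c}2+\frac a2\Bigr)
\frac{\sqrt{a-x}\;dx}{\sqrt{(b-x)(x-c)}} .
\]
The contribution of $x-\frac{b+c}2$ is negative, by reflection about the midpoint,
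because $\sqrt{a-x}$ decreases. That of $a/2$ is negative too. So $q(a)<0$, the second
root exceeds $a$, and $q<0$ on $[b,a]$.

(ii) The tuples $c<z_1<b<a<z_2$ with $2(z_1+z_2)=a+b+c$ form a convex cone. On it, the
left-hand side of \eqref{nu} is positive, continuous, and homogeneous of degree $3/2$.
Rescaling maps the cone continuously onto each level set, which is therefore connected.

(iii) This follows from \eqref{qsmall}.
\end{proof}

\subsection{Identities for elliptic integrals}

Let $\gamma=\cI^{-1}\int_b^ax|p|^{-1/2}dx$ and
$\tilde\gamma=\cJ^{-1}\int_c^bx|p|^{-1/2}dx$. Then
$\gamma=c+(a-c)\mathbf E'/\mathbf K'$ and $\tilde\gamma=a-(a-c)\mathbf E/\mathbf K$, so
Legendre's relation \cite{WW} reads $\cI\cJ(\gamma-\tilde\gamma)=2\pi$. Taylor's formula
for $p$ at $w$ gives
\begin{equation}\label{exact}
\frac d{dz}\frac{2R(z)}{z-w}
=\frac1{R(z)}\Bigl(z-w-\frac{p'(w)}{z-w}-\frac{2p(w)}{(z-w)^2}\Bigr).
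\end{equation}
Put $w=v$ and integrate over the cycles around $[b,a]$ and $[c,b]$ on the Riemann surface
of $R$. Since $\partial_vR^{-1}=R^{-1}/(2(z-v))$, we obtain
\begin{equation}\label{dI}
\partial_v\log\cI=\frac{\gamma-v}{2p'(v)},\qquad
\partial_v\log\cJ=\frac{\tilde\gamma-v}{2p'(v)},\qquad
\partial_v\frac{\cJ}{\cI}=-\frac\pi{\cI^2p'(v)}.
\end{equation}
All derivatives in $v$ are taken at fixed $\nu$. As $\partial_vq=-z/2+\partial_vq_0$, the
function $\partial_vy+q(v)\partial_vR^{-1}$ is a constant multiple of $R^{-1}$. The
multiple is determined by the fact that $\partial_vy$ has period $0$. Thus
\begin{equation}\label{dy}
\partial_vy=-q(v)\,\cI\,\partial_v\frac1{\cI R}
=-\frac{q(v)}{2R}\Bigl(\frac1{z-v}-\frac{\gamma-v}{p'(v)}\Bigr),\qquad
\text{and by \eqref{nu},}\quad\partial_\nu q=-\frac\pi{\cI}.
\end{equation}

Set $U=2\int_c^by\,dx$ and
\[
F_0=\frac13\sum_vvH_v+\frac12\nu U,\qquad
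F_1=-\frac12\log\frac{\cI}\pi-\frac18\log|q(a)q(b)q(c)|,\qquad
B_0(z)=\frac{z-\gamma}{4p(z)}-\frac{R''(z)}{4R(z)}.
\]

\begin{lemma}\label{F}
(i) We have $\partial_vF_0=H_v$. For $c<b<a<0$,
\begin{equation}\label{quadratic}
F_0=-\alpha_2-\pi\frac{\cJ}{\cI}(\nu-\nu_*)^2 .
\end{equation}

(ii) At an admissible point, the function $y_1=-\frac1{16}\sum_v\partial_vy/H_v$ has
period $0$, and
\[
2y(z)y_1(z)+B_0(z)=\sum_v\frac{\partial_vF_1}{z-v}.
\]

(iii) For fixed $c<0$ and $\nu>0$,
\[
\Lim\Bigl(F_0+\frac43\nu b^{3/2}+\nu^2\log\frac{16b}\ve\Bigr)=\frac{c^3}{12},\qquad
\Lim F_1=-\frac14\log\nu-\frac18\log\frac{|c|}2 .
\]
\end{lemma}

\begin{proof}
(i) Let $\{v,v',v''\}=\{a,b,c\}$. The residue of $\partial_v(y^2)$ at $v'$ is, by
\eqref{y2} and \eqref{dy},
\begin{equation}\label{sym}
\partial_vH_{v'}=\frac{q(v)q(v')}{p'(v)p'(v')}(v''-\gamma)=\partial_{v'}H_v .
\end{equation}
Since $U$ is the integral of $y$ over a cycle, we may differentiate it under the integral
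sign. Using $\int_c^bdx/R=-\cJ$, \eqref{dI} and \eqref{dy}, we find
\[
\partial_vU=2q(v)\,\cI\,\partial_v\frac{\cJ}{\cI}=-\frac{2\pi q(v)}{\cI p'(v)}
=\partial_\nu H_v,\qquad \partial_\nu U=-2\pi\frac{\cJ}{\cI}.
\]
So the form $\sum_vH_v\,dv+U\,d\nu$ is closed. Under $(v,\nu)\mapsto(tv,t^{3/2}\nu)$ the
functions $H_v$ and $U$ are homogeneous of degrees $2$ and $3/2$. By Euler's identity the
form therefore equals $dF_0$. With $\sigma=a+b+c$, the coefficient of $z^{-2}$ at
infinity in \eqref{y2} is
\begin{equation}\label{moment}
\sum_vvH_v=abc+\frac{\sigma^3}4+\sigma(q_0-ab-ac-bc).
\end{equation}
At $\nu=\nu_*$ this equals $-3\alpha_2$, while $U=0$. Together with the value of
$\partial_\nu U$, this gives \eqref{quadratic}.

(ii) Each $\partial_vy$ has period $0$. Let $\Delta_0=(a-b)(a-c)(b-c)$. From \eqref{y2}
and \eqref{sym}, and from $R'/R=\frac12\sum_v(z-v)^{-1}$ and \eqref{dI}, we get
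respectively
\[
\begin{aligned}
2yy_1&=-\frac1{16}\sum_v\Bigl(\frac1{(z-v)^2}
+\frac{\partial_v\log|H_aH_bH_c|}{z-v}\Bigr),\\
B_0&=\frac1{16}\sum_v\Bigl(\frac1{(z-v)^2}
-\frac{\partial_v\log(\Delta_0^2\,\cI^8)}{z-v}\Bigr).
\end{aligned}
\]
Add these and use $\Delta_0^2|H_aH_bH_c|=(q(a)q(b)q(c))^2$.

(iii) Let $\ve\to0$. Then $\sqrt L\,\cJ=\log(16L/\ve)+o(1)$, by the logarithmic
asymptotics of $\mathbf K$. By \eqref{qsmall} and \eqref{moment},
\[
\sum_vvH_v=\frac{c^3}4-\nu\sqrt L\,(2b+c)+o(1),\qquad
U=-2\int_c^b\frac{x-c/2}{\sqrt{x-c}}\,dx-2\nu\log\frac{16L}\ve+o(1).
\]
The integral equals $\frac13\sqrt L\,(2b+c)$. Hence
\[
\begin{aligned}
F_0&=\frac{c^3}{12}-\frac23\nu\sqrt L\,(2b+c)-\nu^2\log\frac{16L}\ve+o(1),\\
F_1&=-\frac14\log\nu-\frac18\log\Bigl|\frac{|c|}2-\frac\nu{\sqrt L}\Bigr|+o(1).
\end{aligned}
\]
It remains to note that $\sqrt L\,(2b+c)=2b^{3/2}+\bigO(b^{-1/2})$ as $b\to+\infty$.
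\end{proof}

\subsection{Asymptotic form of the differential identity}

Let again $\nu=N/\la$, and define
\[
D(a,b,c)=\log P_N-\la^2F_0,\qquad h_v=\partial_v\log P_{N,n}-\la^2H_v,\qquad
h(z)=\sum_v\frac{h_v}{z-v}.
\]
By \eqref{nlimit} and Lemma \ref{F}(i), $h_v\to\partial_vD$ as $n\to\infty$. Put
$M=y+m/\la$ and $\widetilde B(z)=B(z,z)-\delta^4z^2/4$. Equations \eqref{loop1} and
\eqref{y2} give $\la(m-\la y)M=h-\widetilde B$, and $m-\la y$ has period $0$. Therefore
\begin{equation}\label{system}
h(\xi)=\widetilde B(\xi)\quad\text{at every zero $\xi$ of $M$},\qquad
\oint\frac{h-\widetilde B}M\,dz=0,
\end{equation}
for any contour around $E_2$ in $\C\setminus E$ that avoids the zeros of $M$. With two
zeros, these are three linear equations for $h_a,h_b,h_c$.

\begin{prop}\label{local}
As $s\to\infty$, we have $\partial_vD=\partial_vF_1+o(1)$, uniformly for $(a,b,c,\nu)$ in
compact sets of admissible points.
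\end{prop}

\begin{proof}
Take a sequence with $s\to\infty$ along which $(a,b,c,\nu)$ tends to an admissible point.
For each term choose $n$ so large that $\delta\to0$ and $h_v-\partial_vD\to0$. It is
enough to show that $h_v\to\partial_vF_1$ along a subsequence. In limiting relations,
$p,q,y$ and the endpoints refer to the limit point.

\emph{The mean.} By Lemma \ref{apriori} and the bound $|Y_2|\le N/d_2$, we have
$m=\bigO(\la)$ at three fixed points of $(c,b)$. By \eqref{loop1} and Lemma \ref{conc},
it follows first that $\partial_v\log P_{N,n}=\bigO(\la^2)$, and then that $m/\la$ is
locally bounded in $\C\setminus E$. Along a subsequence, $m/\la\to\mu$ locally uniformly,
where $\mu$ has period $\nu$ and
\[
\mu^2-y^2=r/p,\qquad r\text{ a real polynomial of degree at most }2.
\]
Like $m$, the function $\mu$ is real and nonincreasing on $(c,b)$ and on $(a,+\infty)$,
and $\Im\mu\le0$ in the upper half-plane. On each of these intervals, $y$ tends to
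$+\infty$ at the left end and to $-\infty$ at the right end, by admissibility. So
$\mu+y$, and hence $r$, has a zero in each of them. If $r\not\equiv0$, then $r/p$ has a
strict constant sign on $(b,a)$. But collapsing the contour onto $[b,a]$ in the periods
of $\mu$ and $y$ gives
\[
\int_b^a\sqrt{\max\{-y^2-r/p,\,0\}}\;dx=\pi\nu=\int_b^a\sqrt{-y^2}\;dx,
\]
and $-y^2>0$ on $(b,a)$. This is a contradiction. So $\mu=\pm y$, and the period shows
that $\mu=y$.

\emph{The covariance.} By Lemma \ref{conc} we may assume that $B\to B_\infty$ locally
uniformly. Fix a nonreal $w$ and divide \eqref{loop2} by $\la$. The third moment is
bounded by Lemma \ref{conc}, and $\cV$ is finite-dimensional. So in the limit
\[
y(z)\Bigl(2B_\infty(z,w)+\frac1{(z-w)^2}\Bigr)-\frac{y(w)}{(z-w)^2}-\frac{y'(w)}{z-w}
\in\cV .
\]
Let $T(z)=R(z)\bigl(1+2(z-w)^2B_\infty(z,w)\bigr)$. Multiplying by $(z-w)^2p(z)$, we see
that $qT$ is a polynomial of degree at most $4$. As $T$ is analytic at $z_1$ and $z_2$,
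it is itself a polynomial of degree at most $2$. Expanding it at $w$ gives
\[
T(z)=R(w)+R'(w)(z-w)+T_2(z-w)^2,\qquad T_2=\tfrac12R''(w)+2R(w)B_\infty(w,w).
\]
Since $B_\infty(\cdot,w)$ has period $0$, we get from \eqref{exact}
\[
0=\oint\frac{T(z)\,dz}{(z-w)^2R(z)}=\oint\Bigl(T_2+\frac{z-w}{2R(w)}\Bigr)\frac{dz}{R(z)}.
\]
Thus $T_2=(w-\gamma)/(2R(w))$, that is, $B_\infty(w,w)=B_0(w)$. By continuity this holds
for all $w\in\C\setminus E$.

\emph{The linear system.} We now have $M\to2y$ and $\widetilde B\to B_0$ locally
uniformly. By Hurwitz's theorem, $M$ has zeros tending to $z_1$ and $z_2$. So the
coefficients and right-hand sides of \eqref{system} converge to those of the system
\[
h(z_j)=B_0(z_j),\quad j=1,2,\qquad \oint\frac{h-B_0}{2y}\,dz=0,\qquad h\in\cV .
\]
This system is nondegenerate. Indeed, an element of $\cV$ that vanishes at $z_1,z_2$ is a
multiple of $q/p$, and $q/(py)=-1/R$ has nonzero period. By Lemma \ref{F}(ii), the
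solution is $\sum_v\partial_vF_1/(z-v)$. Hence $h_v\to\partial_vF_1$.
\end{proof}

\subsection{Bounds in the regime of Lemma \ref{sep}}

In the regime of Lemma \ref{sep} we need no asymptotics, only integrable bounds that are
uniform in $s$. They come from the same system \eqref{system}.

\begin{prop}\label{far}
Fix $c<0$. Let $\la\ge1$, and let $\nu=N/\la$ lie in a fixed compact subset of
$(0,\infty)$. There are $L_0$ and $C$ with the following property. For each $L_1\ge L_0$
there are $\ve_1,C_1>0$ such that
\[
|\partial_aD|\le C_1\ve^{-1/2},\qquad |(\partial_a+\partial_b)D|\le CL^{-3/2},\qquad
\text{for }L_0\le L\le L_1,\quad 0<\ve\le\ve_1 .
\]
None of the constants depends on $\la$ or $N$.
\end{prop}

\begin{proof}
Let $L_0\ge3$ and $\ve_1\le1/4$, and take $n$ so large that $\delta\le1/L_1$. The
estimates below are uniform in $\la,N,n$. Those written $\bigO_1$ may depend on $L_1$,
and those written $\bigO$ do not.

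By Lemma \ref{apriori}, $m_1=\bigO(\la)$ at $c+1$ and $c+2$. The function $m_1$ is
decreasing and convex on $(c,+\infty)$, and for $\Re z\ge c+2$ its definition gives
$|m_1'(z)|\le|m_1'(c+2)|\le m_1(c+1)-m_1(c+2)$. Therefore
\begin{equation}\label{m1}
\begin{gathered}
m_1\ge-C\la\ \text{ on }(c,c+1],\qquad m_1\le C\la\ \text{ on }[c+1,+\infty),\\
|m_1(z)|\le C\la|z-c|\ \text{ for }\Re z\ge c+2 .
\end{gathered}
\end{equation}

We first locate two zeros of $M$. By \eqref{qsmall}, for $z$ bounded and bounded away
from $b$ and $c$,
\[
M(z)-\frac{m_1(z)}\la=M_0(z)+\bigO_1(\ve),\qquad
M_0(z)=-\frac{z-c/2}{\sqrt{z-c}}+\frac\nu{z-b}\Bigl(1+\sqrt{\frac L{z-c}}\Bigr).
\]
For fixed $t>0$, as $L\to\infty$,
\[
M_0(c+t)\to\frac{|c|}{2\sqrt t}-\sqrt t,\qquad
\frac{M_0(b+t/L)}L\to\frac{2\nu}t,\qquad
\frac{M_0(b+t/\sqrt L)}{\sqrt L}\to\frac{2\nu}t-1 .
\]
Choose $t$ small, then $L_0$ large, and then, given $L_1$, $\ve_1$ small. By \eqref{m1},
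$M$ is positive at $c+t$ and $b+t/L$, and negative at $c+1/t$ and $b+1/(t\sqrt L)$. So it
has zeros
\[
\xi_1\in(c+t,\,c+1/t)\subset(c,b-1),\qquad
\xi_2\in\bigl(b+t/L,\,b+1/(t\sqrt L)\bigr)\subset(a+\ve,+\infty).
\]

By Lemma \ref{conc}, $|B(z,z)|\le C(d_1^{-2}+\ve^2d_2^{-4})$ where $d_2\ge\ve/2$. Hence,
for $\ve_1$ small, $(\xi_j-c)\widetilde B(\xi_j)=\bigO(1)$, and $\widetilde B=\bigO(1)$
on the circle $|z-b|=\sqrt\ve$. Write
\[
h(z)=\frac{h_c}{z-c}+\frac{A_1}{z-b}+\frac{A_2}{(z-a)(z-b)},\qquad
A_1=h_a+h_b,\qquad A_2=\ve h_a .
\]
The equations \eqref{system} at $\xi_1,\xi_2$, multiplied by $\xi_j-c$, become
\[
h_c+A_1+\frac{LA_1}{\xi_j-b}=\bigO(1)+\bigO_1(|A_2|),\qquad j=1,2.
\]
Subtract one from the other. Since $(\xi_2-b)^{-1}-(\xi_1-b)^{-1}\ge t\sqrt L$, we obtain
\begin{equation}\label{A1}
A_1=\bigO(L^{-3/2})+\bigO_1(|A_2|),\qquad h_c=\bigO_1(1+|A_2|).
\end{equation}

On the circle $|z-b|=\sqrt\ve$, both $y$ and $Y_2/\la$ equal $\nu/(z-b)+\bigO_1(1)$, and
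$m_1/\la=\bigO_1(1)$ by \eqref{m1}. So $2\nu/M=(z-b)(1+\bigO_1(\sqrt\ve))$ there. The
integral in \eqref{system} over this circle gives, in view of \eqref{A1},
\[
A_2=\bigO_1\bigl(\sqrt\ve\,(1+|A_2|)\bigr).
\]
For $\ve_1$ small it follows that $A_2=\bigO_1(\sqrt\ve)$, and then that
$A_1=\bigO(L^{-3/2})$. Now let $n\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secproof}

Fix $c<b<a<0$, and recall that $\nu_*=-\Omega$.

\subsection{Integration at fixed $N$}

\begin{prop}\label{fixedN}
If $s\to\infty$ and $\nu=N/\la\to\nu_*$, then
\[
\log P_N=s^3F_0(a,b,c,\nu)+F_1(a,b,c,\nu_*)-\frac12\log s+4\zeta'(-1)+o(1).
\]
\end{prop}

\begin{proof}
By Lemmas \ref{sep} and \ref{F}(iii), for fixed $s$ and $N$,
\[
\Lim D=\log P^{\Ai}(sc,+\infty)-\frac{(sc)^3}{12}+\log\frac{4^{N^2}Z_N}{(2\pi)^N}.
\]
Using \eqref{TW}, \eqref{hilbert}, and the value of $\Lim F_1$, we get, as $s\to\infty$,
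\begin{equation}\label{initial}
\begin{aligned}
\Lim(D-F_1)&=-\frac18\log(s|c|)+\chi_{\rm Airy}-\frac14\log N+c_{\rm sine}
+\frac14\log\nu+\frac18\log\frac{|c|}2+o(1)\\
&=-\frac12\log s+4\zeta'(-1)+o(1).
\end{aligned}
\end{equation}

Take $b'$ with $L'=b'-c\ge L_0$. Integrate the second bound of Proposition \ref{far}
along the segment from $(b'+\ve,b',c)$ to $(b''+\ve,b'',c)$, and let first $\ve\to0$ and
then $b''\to+\infty$. This gives
$|\lim_{\ve\downarrow0}D(b'+\ve,b',c)-\Lim D|\le2C/\sqrt{L'}$. Integrating also the first
bound, with $L_1=L'$, we obtain
\[
|D(a',b',c)-\Lim D|\le\frac{2C}{\sqrt{L'}}+2C_1\sqrt{a'-b'},\qquad 0<a'-b'\le\ve_1,
\]
uniformly in $s$. Let $\epsilon_0>0$. By this estimate, Lemma \ref{signs}(iii), and the
continuity of $F_1$ and $\Lim F_1$ in $\nu$, we can fix $b'$ and then $a'$, independently
of $s$, so that $(a',b',c,\nu_*)$ is admissible and, for all large $s$,
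\[
|(D-F_1)(a',b',c)-\Lim(D-F_1)|\le\epsilon_0 .
\]

By Lemma \ref{signs}(i) and (ii), there is a smooth path from $(a',b',c)$ to $(a,b,c)$
that is admissible for $\nu_*$, and hence for all $\nu$ near $\nu_*$. By Proposition
\ref{local}, $D-F_1$ changes by $o(1)$ along it. Since $\epsilon_0$ is arbitrary,
$(D-F_1)(a,b,c)=\Lim(D-F_1)+o(1)$, and \eqref{initial} completes the proof.
\end{proof}

\subsection{Summation over $N$}

Let
\[
t_N=P_N\exp\Bigl(\alpha_2s^3+\frac12\log s-F_1(a,b,c,\nu_*)-4\zeta'(-1)\Bigr).
\]
By Proposition \ref{fixedN} and \eqref{quadratic}, for each fixed $A>0$,
\[
t_N=e^{-\pi(\cJ/\cI)(N-\la\nu_*)^2}(1+o(1)),\qquad
\text{uniformly for }|N-\la\nu_*|\le A .
\]
Take $A$ large, and then $s$ large. At either end of this range, the outermost term is at
most half of its inner neighbour. By the log-concavity \eqref{logconc}, the terms beyond
it continue to decrease at least as fast. So each tail of $\sum_Nt_N$ is bounded by the
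corresponding outermost term, which is arbitrarily small for large $A$. Therefore
\[
\sum_{N\ge0}t_N=\sum_{N\in\mathbb Z}e^{-\pi(\cJ/\cI)(N-\la\nu_*)^2}+o(1)
=\sqrt{\cI/\cJ}\;\theta_3(\la\nu_*)+o(1),
\]
by Poisson summation and $\tau=i\cI/\cJ$. On the real line, $\theta_3$ is even and
bounded below by a positive constant, and $\la\nu_*=-s^{3/2}\Omega$. Since
$P^{\Ai}(sJ)=\sum_NP_N$, taking logarithms and inserting the definition of $F_1$ gives
\eqref{result2}. This proves Theorem \ref{main}. \qed

\end{document}
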